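\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\hl}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\Sk}{\mathcal S}
\newcommand{\R}{\mathcal R}
\newcommand{\Po}{\mathcal P}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{The higher pieces of the tensor product of two Hilbert modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_1,K_2$ be sesqui-analytic non-negative definite kernels on a bounded domain in $\C^m$. The order of vanishing along the diagonal splits the tensor product of their Hilbert modules into pieces $\Sk_0,\Sk_1,\ldots$. Ghara and Misra identified $\Sk_1$ when $K_1$ and $K_2$ are powers of one kernel. We identify every $\Sk_k$ for every pair. Its kernel is a limit of explicit Schur complements, and in general no formula in finitely many derivatives can replace the limit. The kernel is bounded by a closed expression in the derivatives of order at most $k$, and we determine all cases of equality. If $m\geq2$, equality for a single $k\geq2$ forces the pair to come from a bounded symmetric domain. If $m=1$, two consecutive values of $k$ force this, but one does not.
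\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hilbert modules and the diagonal}
A Hilbert module over a polynomial ring is a Hilbert space on which the ring acts by bounded operators. An isomorphism is a unitary module map. Let $\Omega\subset\C^m$ be a bounded domain. By a \emph{kernel} we mean a sesqui-analytic non-negative definite function $K$ on $\Omega\times\Omega$, and $(\hl,K)$ is the Hilbert space it determines. The symbols $\partial$ and $\db$ act on the first and the second variable of $K$.

\begin{definition}
A scalar kernel $K$ is \emph{admissible} if $K(w,w)>0$ for all $w\in\Omega$ and multiplication by each coordinate function is bounded on $(\hl,K)$.
\end{definition}

If $K$ is admissible, then $(\hl,K)$ is a Hilbert module, and the polynomial multiples of $K(\cdot,w)$ realize every finite Taylor expansion at $w$. Hence the vectors $\db^aK(\cdot,w)$, $a\in\mathbb Z_+^m$, are linearly independent. In particular, $g=\big(\partial_i\db_j\log K(w,w)\big)_{i,j=1}^m$ is a K\"ahler metric.

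Given scalar kernels $K_1,K_2$, regard $\M=(\hl,K_1)\otimes(\hl,K_2)$ as a space of holomorphic functions $F(z,\zeta)$ on $\Omega\times\Omega$. Let $\iota(z)=(z,z)$ and $\Delta=\iota(\Omega)$. Let $\Po_k$ be the space of homogeneous polynomials of degree $k$ on $\C^m$, with the monomials as an orthonormal basis. Define $\sigma_kF:\Omega\to\Po_k$ by
$$F(z,z+\xi)=\sum_{k\geq0}\big(\sigma_kF(z)\big)(\xi).$$
Put $\A_{-1}=\M$, $\A_k=\bigcap_{j\leq k}\ker\sigma_j$ and $\Sk_k=\A_{k-1}\ominus\A_k$. Then $\M=\bigoplus_{k\geq0}\Sk_k$. For admissible kernels, each $\Sk_k$ is a module over $\C[z,\zeta]$ under the compressed action. If $\mathcal N$ is a module over $\C[z]$, its push-forward $\iota_\star\mathcal N$ is the module over $\C[z,\zeta]$ in which $p$ acts as $p\circ\iota$.

It goes back to Aronszajn \cite{Aro} that $\Sk_0\cong\iota_\star(\hl,K_1K_2)$. The quotients $\A_k^\perp$ are described by the jet construction of \cite{DMV}, see also \cite{Deb}, but this does not separate the pieces. Write $S(z,w)=(1-z\bar w)^{-1}$ on the unit disc $\mathbb D$.

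\begin{theorem}[Ferguson--Rochberg, \cite{FR}]\label{FR}
If $K_1=S^\alpha$ and $K_2=S^\beta$ with $\alpha,\beta>0$, then $\Sk_k\cong\iota_\star(\hl,S^{\alpha+\beta+2k})$ for all $k$.
\end{theorem}

Peng and Zhang \cite{PZ} obtained the corresponding decomposition for powers of the Bergman kernel of a bounded symmetric domain. These cases rest on a transitive group. Without one, the result closest to ours is the following.

\begin{theorem}[Ghara--Misra, {\cite[Proposition 2.3, Theorem 3.5]{GM}}]\label{GM}
If $K_1=K^\alpha$ and $K_2=K^\beta$ are admissible, $\alpha,\beta>0$, then $\K^{(\alpha,\beta)}=K^{\alpha+\beta}\big(\partial_i\db_j\log K\big)_{i,j=1}^m$ is non-negative definite and $\Sk_1\cong\iota_\star(\hl,\K^{(\alpha,\beta)})$.
\end{theorem}

The positivity holds without any boundedness assumption, and is applied further in \cite{GM2}. The description of the remaining modules $\Sk_k$ is posed in \cite{GM} as one of the main questions.

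In Section 2, we describe $\Sk_k$ for every $k$ and every pair $K_1,K_2$. The map
$$\R_k:=\sigma_kP_{\A_{k-1}}$$
identifies $\Sk_k$ with $\iota_\star(\hl,\K_k)$, where $\K_k$ is a decreasing limit of explicit Schur complements (Theorem \ref{real}). Theorems \ref{FR} and \ref{GM} suggest the answer $K^{\alpha+\beta}(\partial\db\log K)^k$ for $m=1$. We show that for each $k\geq2$ this is false, and so is every other formula involving only finitely many derivatives of $K$ (Theorem \ref{nolocal}).

\subsection{Closed formulas}
It remains to find the pairs that do have a closed formula. We say that $\R_k$ is a \emph{differential operator} if
$$\R_kF=\sum_{|a|+|b|\leq d}c_{ab}\,\big(\partial_z^a\partial_\zeta^bF\big)_{|\Delta},\qquad F\in\M,$$
for some $d$ and some holomorphic $c_{ab}:\Omega\to\Po_k$. If one can take $d=k$, we say that $\R_k$ \emph{has order $k$}. This is what happens in all the results quoted above. In Theorem \ref{FR}, the $\R_k$ are multiples of the Rankin--Cohen brackets.

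In Section 3, we prove that $\K_k(w,w)\leq\mathbb L_k(w)$ for admissible kernels. Here $\mathbb L_k(w)$ is an explicit rational expression in the derivatives $\partial^a\db^bK_i(w,w)$, $|a|,|b|\leq k$. Equality holds throughout $\Omega$ exactly when $\R_k$ has order $k$.

In Section 4, we determine when this happens, for each $k$ and each $m$.
\begin{itemize}
\item For $k=1$, it happens exactly when the metrics of $K_1$ and $K_2$ have the same Levi-Civita connection. This contains Theorem \ref{GM}.
\item For $m\geq2$ and any one $k\geq2$, it happens exactly when the pair comes from a bounded symmetric domain.
\item For $m=1$, it happens exactly when $k+1$ explicit functions are proportional. Two consecutive values of $k$ force the situation of Theorem \ref{FR}, up to a change of coordinate and holomorphic factors. A single value does not.
\end{itemize}
For $m=1$, the same rigidity follows if $\R_1$ and $\R_2$ are differential operators of any order whatsoever. We do not know whether the bound on the order can also be dropped for $m\geq2$. These results are analogous to the characterization of probability laws by linear and quadratic regression \cite{LL}.

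In Section 5, we ask when $\K_k$ is a generalized Bergman kernel. We remove the restriction $m=1$ from the result of \cite[Section 4]{GM} on $\K^{(\alpha,\beta)}$, and show that the statement fails for general pairs when $m=2$.

\section{Realization of the modules $\Sk_k$}

For $a,b\in\mathbb Z_+^m$ and $w\in\Omega$, let $v_{a,b}(w)\in\M$ represent the functional that sends $F$ to the coefficient of $t^a\xi^b$ in $F(w+t,w+t+\xi)$. These vectors are anti-holomorphic in $w$. With $\varepsilon_i$ the standard unit vectors,
\begin{equation}\label{shift}
\db_iv_{a,b}=(a_i+1)\,v_{a+\varepsilon_i,b}.
\end{equation}
Their inner products are
$$\Gamma_{(a,b),(c,d)}(z,w):=\langle v_{c,d}(w),v_{a,b}(z)\rangle=\frac{\partial^a\db^c\big(K_1\,\partial^b\db^dK_2\big)(z,w)}{a!\,b!\,c!\,d!}.$$
By the identity theorem, for any one point $x\in\Omega$,
\begin{equation}\label{span}
\A_{k-1}=\{v_{a,b}(x):a\in\mathbb Z_+^m,\ |b|<k\}^\perp .
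\end{equation}
Fix $k$ and $x$. Let $\Theta=\{(0,b):|b|=k\}$ and $\Lambda_n=\{(a,b):|b|<k,\ |a|+|b|\leq n\}$. Set
\begin{equation}\label{schur}
\K_k^{[n]}(z,w)=\Gamma_{\Theta\Theta}(z,w)-\Gamma_{\Theta\Lambda_n}(z,x)\,\Gamma_{\Lambda_n\Lambda_n}(x,x)^{-1}\,\Gamma_{\Lambda_n\Theta}(x,w).
\end{equation}
If the middle matrix is singular, its Moore--Penrose inverse is meant. The proof below is the familiar shorting argument \cite{AT}, applied to the jet kernel.

\begin{theorem}\label{real}
Let $K_1,K_2$ be arbitrary scalar kernels and $k\geq0$. The kernels $\K_k^{[n]}$ decrease to a non-negative definite kernel $\K_k$ that does not depend on $x$. The map $\R_k$ vanishes on $\Sk_k^\perp$ and is unitary from $\Sk_k$ onto $(\hl,\K_k)$. If the coordinate multiplications are bounded on $(\hl,K_1)$ and $(\hl,K_2)$, it is an isomorphism of $\Sk_k$ onto $\iota_\star(\hl,\K_k)$.
\end{theorem}

\begin{proof}
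Let $\Pi_n$ be the projection onto the span of the $v_{a,b}(x)$, $(a,b)\in\Lambda_n$. The $(b,d)$ entry of \eqref{schur} is $\langle(I-\Pi_n)v_{0,d}(w),v_{0,b}(z)\rangle$. By \eqref{span}, $I-\Pi_n$ decreases strongly to $P_{\A_{k-1}}$. So the limit exists and
$$\K_k(z,w)=\big(\langle\psi_d(w),\psi_b(z)\rangle\big)_{|b|=|d|=k},\qquad\psi_b(w):=P_{\A_{k-1}}v_{0,b}(w).$$
The coefficient of $\xi^b$ in $\R_kF(w)$ is $\langle F,\psi_b(w)\rangle$, and $\ker\R_k=\A_{k-1}^\perp\oplus\A_k=\Sk_k^\perp$. Thus the vectors $\psi_b(w)$ span a dense subspace of $\Sk_k$. The map $\R_k$ sends them to the columns of $\K_k(\cdot,w)$, preserving inner products, so it is unitary on $\Sk_k$. Finally, if $F\in\Sk_k$ and $p\in\C[z,\zeta]$, then $pF\in\A_{k-1}$, and
$$\R_kP_{\Sk_k}(pF)=\sigma_k(pF)=(p\circ\iota)\,\sigma_kF=(p\circ\iota)\,\R_kF.\qedhere$$
\end{proof}

For weighted shifts the limit can be evaluated. The connection with orthogonal polynomials is known in the M\"obius invariant case, see \cite{Ros}.

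\begin{corollary}\label{radial}
Let $K_1=\sum\lambda_n(z\bar w)^n$ and $K_2=\sum\mu_n(z\bar w)^n$ on a disc about $0$, with $\lambda_n,\mu_n>0$. Put $H_k(n)=\det\big(\sum_{j=0}^nj^{r+s}\lambda_{n-j}\mu_j\big)_{r,s=0}^{k-1}$ and $H_0(n)=1$. Then
$$\K_k(z,w)=\frac1{k!^2}\sum_{n\geq k}\frac{H_{k+1}(n)}{H_k(n)}\,(z\bar w)^{n-k}.$$
\end{corollary}

\begin{proof}
All the spaces $\A_l$ are graded by degree. Write a homogeneous polynomial of degree $n$ as $F=\sum_j\lambda_{n-j}\mu_jf(j)z^{n-j}\zeta^j$. Then $\|F\|$ is the $\ell^2$ norm of $f$ for the weights $\lambda_{n-j}\mu_j$, and $\sigma_lF=\langle f,\binom{\cdot}{l}\rangle z^{n-l}$. Let $\pi_{k,n}$ be the monic orthogonal polynomial of degree $k$ for these weights, and let $F_{k,n}$ correspond to $f=\pi_{k,n}$. Then $\{F_{k,n}\}_{n\geq k}$ is an orthogonal basis of $\Sk_k$, and $\sigma_kF_{k,n}=\|\pi_{k,n}\|^2z^{n-k}/k!$. Since $\|\pi_{k,n}\|^2=H_{k+1}(n)/H_k(n)$, the formula follows.
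\end{proof}

\subsection{Non-existence of a local formula}
If $m=1$ and the adjoint of multiplication by $z$ on $(\hl,\K_k)$ is in the Cowen--Douglas class $B_1$, then the curvature $\partial\db\log\K_k(w,w)$ is an isomorphism invariant of $\Sk_k$ \cite{CD}.

\begin{theorem}\label{nolocal}
Let $\alpha,\beta>0$, $k\geq2$ and $r\geq1$. There is a sesqui-analytic function $K$ on $\mathbb D\times\mathbb D$ with the following properties.
\begin{itemize}
\item[\rm(i)] $K$ and $S$ have the same derivatives of order at most $r$ at $(0,0)$.
\item[\rm(ii)] $K^\alpha$ and $K^\beta$ are kernels defining the same spaces as $S^\alpha$ and $S^\beta$, with equivalent norms.
\item[\rm(iii)] The modules $\Sk_k$ of the pairs $(K^\alpha,K^\beta)$ and $(S^\alpha,S^\beta)$ have different curvatures at $0$.
\end{itemize}
For $k=1$ the same holds with $(K^\alpha,S^\beta)$ in place of $(K^\alpha,K^\beta)$.
\end{theorem}

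\begin{proof}
Choose $n>\max(r,k+1)$ and a small $s>0$. Put
$$K=S\exp\big(s(z^n\bar w^{k+1}+z^{k+1}\bar w^n)\big).$$
Then (i) holds. Let $M$ be multiplication by $z$ on $(\hl,S^\alpha)$, and let $\chi(T)=M^nTM^{*(k+1)}+M^{k+1}TM^{*n}$. We have $K^\alpha(z,w)=\langle T_sS^\alpha(\cdot,w),S^\alpha(\cdot,z)\rangle$, where $T_s=\exp(\alpha s\chi)(I)$ is self-adjoint and tends to $I$ in norm as $s\to0$. The same applies to $\beta$, which proves (ii). The quotient norm on $\A_{k-1}/\A_k$ is therefore equivalent to the one for $s=0$. By Theorem \ref{FR}, the curvature of $\Sk_k$ is defined.

Let $\lambda_j,\mu_j$ be the Taylor coefficients of $S^\alpha,S^\beta$, and keep the notation of the last proof. Put $\ell_j=\db^jK^\alpha(\cdot,0)/j!$, and define $\ell'_j$ likewise from $K^\beta$. Then
$$\ell_j=\lambda_jz^j\quad(j\leq k),\qquad\ell_{k+1}=\lambda_{k+1}z^{k+1}+\alpha sz^n,$$
and similarly for $\ell_j'$. So $\ell_0,\ldots,\ell_{k+1}$ are orthogonal with norms independent of $s$, and so are $\ell'_0,\ldots,\ell'_{k+1}$. For $N=k,k+1$ put
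$$\phi_N=\frac1{k!}\sum_{j=0}^N\pi_{k,N}(j)\,\ell_{N-j}\otimes\ell'_j.$$
These two vectors are orthogonal, and their norms do not depend on $s$. Since $v_{N-b,b}(0)=\sum_j\binom jb\ell_{N-j}\otimes\ell'_j$, we have $\phi_N-v_{N-k,k}(0)\in\A_{k-1}^\perp$. Hence $P_{\A_{k-1}}\phi_k=\psi_k(0)$ and $P_{\A_{k-1}}\phi_{k+1}=\db\psi_k(0)$. As functions, $k!\,\phi_k=F_{k,k}\in\A_{k-1}$ and
$$k!\,\phi_{k+1}=F_{k,k+1}+s\big(\alpha\,\pi_{k,k+1}(0)\,z^n+\beta\,\pi_{k,k+1}(k+1)\,\zeta^n\big).$$
It follows that
$$\partial\db\log\K_k(0,0)=\|P_{\A_{k-1}}\phi_{k+1}\|^2/\|\phi_k\|^2.$$
The zeros of $\pi_{k,k+1}$ lie in the open interval $(0,k+1)$, so $\pi_{k,k+1}(0)\neq0$. Thus for $s>0$ the function $\partial_z\phi_{k+1}$ does not vanish on $\Delta$, and $\phi_{k+1}\notin\A_{k-1}$. For $s=0$ we have $\phi_{k+1}\in\A_{k-1}$. The curvature is therefore strictly smaller for $s>0$.

For $k=1$ and the pair $(K^\alpha,S^\beta)$, the term in $\zeta^n$ is absent. Then $\phi_2\notin\A_0$ for $s>0$, and the conclusion is the same.
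\end{proof}

\section{A closed formula and a sharp inequality}

Let $K$ be admissible. For $p\in\Po_j$, let $e_j(w)p$ be the function $f$ of least norm in $(\hl,K)$ with $f(w+\xi)=p(\xi)+O(|\xi|^{j+1})$. The spaces $G_j(w)=e_j(w)\Po_j$ are mutually orthogonal, and $G_0(w)\oplus\cdots\oplus G_j(w)$ is the span of the $\db^aK(\cdot,w)$, $|a|\leq j$. We have
$$\langle e_j(w)p,e_j(w)q\rangle=\langle Q_j(w)p,q\rangle,$$
where $Q_j(w)$ is the block $|a|=|b|=j$ of the inverse of the matrix
$$\big(\partial^a\db^bK(w,w)/(a!\,b!)\big)_{|a|,|b|\leq j}.$$
For instance, $Q_0=K^{-1}$ and $Q_1=(Kg)^{-1}$.

For $X\in\C^m$, write $\partial_X=\sum X_i\,\partial/\partial w_i$, and let $D_X:\Po_j\to\Po_{j-1}$ be the directional derivative. Put
$$A_j(X)=Q_j^{-1}\partial_XQ_j.$$
This is the Chern connection of the metric $Q_j$. In particular, $A_1-A_0$ is the Levi-Civita connection of $g$ on the cotangent bundle, whose fibre is $\Po_1$. The next lemma is a form of the Frenet equations of a holomorphic curve, compare \cite{CD}.

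\begin{lemma}\label{frenet}
Let $p\in\Po_j$, and put $e_{-1}=0$.
\begin{itemize}
\item[\rm(i)] $\partial_X(e_jp)=e_jA_j(X)p-e_{j-1}D_Xp$.
\item[\rm(ii)] For $j\geq1$, the map $A_{j-1}(X)D_Y+D_XA_j(Y)$ is symmetric in $X$ and $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
The vector $f_w=e_j(w)p$ is a combination of the anti-holomorphic vectors $\db^aK(\cdot,w)$, $|a|\leq j$, with real analytic coefficients. So $\partial_Xf_w\in G_0\oplus\cdots\oplus G_j$. For $|a|\leq j$, the number $(\partial^af_w)(w)$ does not depend on $w$. Differentiating it in $\bar w$ shows that $\db_Xf_w$ is orthogonal to $G_j$. Differentiating it in $w$ shows that $\partial_Xf_w$ has the same Taylor polynomial of degree $j-1$ at $w$ as $-e_{j-1}D_Xp$. Hence $\partial_Xf_w+e_{j-1}D_Xp=e_jp'$ for some $p'\in\Po_j$. Now
$$\langle(\partial_XQ_j)p,q\rangle=\langle\partial_X(e_jp),e_jq\rangle+\langle e_jp,\db_X(e_jq)\rangle=\langle Q_jp',q\rangle,$$
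which proves (i). For (ii), compare the components of $\partial_X\partial_Y(e_jp)$ and $\partial_Y\partial_X(e_jp)$ in $G_{j-1}$.
\end{proof}

From now on $K_1$ and $K_2$ are admissible, with metrics $g_1$ and $g_2$. A superscript $(i)$ refers to $K_i$. Define $\delta_j:\Po_k\to\Po_{k-j}\otimes\Po_j$ by $p(\eta-\xi)=\sum_{j=0}^k(\delta_jp)(\xi,\eta)$, and set
\begin{equation}\label{L}
\mathbb L_k(w)=\Big(\sum_{j=0}^k\delta_j^*\big(Q^{(1)}_{k-j}(w)\otimes Q_j^{(2)}(w)\big)\delta_j\Big)^{-1}.
\end{equation}

\begin{theorem}\label{crit}
For all $k$ and $w$, we have $\K_k(w,w)\leq\mathbb L_k(w)$. For each $k$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $\K_k(w,w)=\mathbb L_k(w)$ for all $w\in\Omega$.
\item[\rm(ii)] $\R_k$ has order $k$.
\item[\rm(iii)] For each $w$ and $X$, there is a linear map $A(X)$ on $\Po_k$ such that
\begin{equation}\label{par}
\big(A^{(1)}_{k-j}(X)\otimes I+I\otimes A_j^{(2)}(X)\big)\delta_j=\delta_jA(X),\qquad0\leq j\leq k.
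\end{equation}
\end{itemize}
When they hold, $\K_k$ is the polarization of $\mathbb L_k$. In particular, this polarization is a non-negative definite kernel on all of $\Omega\times\Omega$.
\end{theorem}

\begin{proof}
Let $\mathcal J_w$ be the span of the $v_{a,b}(w)$ with $|a|+|b|\leq k$. It is the orthogonal sum of the spaces $G_i^{(1)}(w)\otimes G_j^{(2)}(w)$, $i+j\leq k$. Its orthogonal complement consists of the functions whose Taylor polynomial of degree $k$ at $(w,w)$ is zero. For $p\in\Po_k$ put
$$\Phi_wp=\sum_j\big(e^{(1)}_{k-j}(w)\otimes e_j^{(2)}(w)\big)\delta_jp.$$
Then $\Phi_wp\in\mathcal J_w$ and $\|\Phi_wp\|^2=\langle\mathbb L_k(w)^{-1}p,p\rangle$. The Taylor polynomial of degree $k$ of $(\Phi_wp)(w+\xi,w+\eta)$ is $p(\eta-\xi)$. Any $F\in\A_{k-1}$ with $\sigma_kF(w)=p$ has this same Taylor polynomial, so
$$P_{\mathcal J_w}F=\Phi_wp.$$
Such an $F$ exists, namely a multiple of $p(\zeta-z)K_1(z,w)K_2(\zeta,w)$. Hence $\K_k(w,w)$ is invertible. The $F$ of least norm satisfies $\|F\|^2=\langle\K_k(w,w)^{-1}p,p\rangle$, and as $p$ varies these minimizers fill the span $\mathcal E_w$ of the $\psi_b(w)$. This proves the inequality. It also shows that
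\begin{equation}\label{eq}
\K_k(w,w)=\mathbb L_k(w)\iff\mathcal E_w\subseteq\mathcal J_w\iff P_{\mathcal J_w}\A_{k-1}\subseteq\A_{k-1},
\end{equation}
and that $\mathcal E_w=\Phi_w\Po_k$ in this case.

Condition (ii) says that each $\psi_b(w)$ is a combination of the vectors $v_{a,c}(w)$, $|a|+|c|\leq k$, with anti-holomorphic coefficients. These vectors are linearly independent, and they and $\psi_b$ are anti-holomorphic. So the coefficients are automatically anti-holomorphic whenever they exist. Thus (i) and (ii) are equivalent by \eqref{eq}.

Next, differentiate $\Phi_wp$ using Lemma \ref{frenet}(i). The terms containing $D_X$ cancel, because the derivative of $p(\eta-\xi)$ in the direction $(X,X)$ is zero. What remains is
$$\partial_X\Phi_wp=\sum_j\big(e^{(1)}_{k-j}\otimes e_j^{(2)}\big)\big(A^{(1)}_{k-j}(X)\otimes I+I\otimes A_j^{(2)}(X)\big)\delta_jp.$$
So (iii) says precisely that $\partial_X\Phi_wp\in\Phi_w\Po_k$. If (i) holds, then $\Phi_w\Po_k$ has the anti-holomorphic frame $\{\psi_b(w)\}$, and (iii) follows.

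Conversely, assume (iii) and let $|b|<k$. We show by induction on $|a|$ that $\langle\Phi_wp,v_{a,b}(w)\rangle=0$ for all $w$ and $p$. For $a=0$ this is clear from the Taylor polynomial of $\Phi_wp$. If it holds for $a$, apply $\partial/\partial w_i$ and use \eqref{shift} to get
$$\langle\Phi_wA(\varepsilon_i)p,v_{a,b}(w)\rangle+(a_i+1)\langle\Phi_wp,v_{a+\varepsilon_i,b}(w)\rangle=0.$$
The first term is zero, so the claim holds for $a+\varepsilon_i$. By \eqref{span}, $\Phi_w\Po_k\subseteq\A_{k-1}$, and \eqref{eq} gives (i).
\end{proof}

\section{Validity of the closed formula}

We begin with $k=1$.

\begin{theorem}\label{first}
We have $\K_1(w,w)\leq K_1K_2\,(g_1^{-1}+g_2^{-1})^{-1}$ at every $w\in\Omega$. Equality holds throughout $\Omega$ if and only if $g_1$ and $g_2$ have the same Levi-Civita connection.
\end{theorem}

\begin{proof}
Here $\delta_0p=-p\otimes1$ and $\delta_1p=1\otimes p$. So the right hand side is $\mathbb L_1$, and \eqref{par} reduces to $A_1^{(1)}-A_0^{(1)}=A_1^{(2)}-A_0^{(2)}$.
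\end{proof}

For $K_1=K^\alpha$ and $K_2=K^\beta$, the two metrics are proportional. We obtain $\K_1=\frac{\alpha\beta}{\alpha+\beta}\K^{(\alpha,\beta)}$, and Theorem \ref{GM} follows from Theorem \ref{real}.

\begin{definition}
An admissible pair $(K_1,K_2)$ is \emph{symmetric} if every point of $\Omega$ has a neighbourhood $U$ on which
$$K_i(z,w)=f_i(z)\overline{f_i(w)}\prod_{l=1}^rB_{\mathcal D_l}\big(\varphi_l(z),\varphi_l(w)\big)^{\nu_{il}},\qquad i=1,2.$$
Here each $\mathcal D_l$ is an irreducible bounded symmetric domain with Bergman kernel $B_{\mathcal D_l}$, and $\nu_{il}>0$. The map $\varphi=(\varphi_1,\ldots,\varphi_r)$ is biholomorphic from $U$ onto an open subset of $\mathcal D_1\times\cdots\times\mathcal D_r$, and $f_1,f_2$ are holomorphic without zeros.
\end{definition}

The first part of the next lemma is essentially known \cite{PZ}. We include a short proof.

\begin{lemma}\label{sym}
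{\rm(i)} If the pair is symmetric, then $\R_k$ has order $k$ for every $k$.

{\rm(ii)} If $g_1$ and $g_2$ have the same Levi-Civita connection and its curvature is parallel, then the pair is symmetric.
\end{lemma}

\begin{proof}
(i) Fix $w$, and realize each $\mathcal D_l$ as a circular domain. Composing with automorphisms changes only $f_1$ and $f_2$. So we may assume that $\varphi(w)=0$ and that $\varphi(U)$ is a ball about $0$. Restrict the functions of $\M$ to $U\times U$, divide them by $f_1(z)f_2(\zeta)$, and change coordinates by $\varphi$. This unitary map respects the order of vanishing along $\Delta$ and at $(w,w)$. So it preserves the last condition in \eqref{eq}.

The new kernels are invariant under $z\mapsto e^{i\theta}z$, so homogeneous polynomials of different degrees are orthogonal. Hence $P_{\mathcal J_0}$ truncates the Taylor series at degree $k$. This truncation preserves $\A_{k-1}$.

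(ii) We use the following standard facts \cite[Chapters IV, VIII]{Hel}. A K\"ahler metric with parallel curvature is locally holomorphically isometric to a simply connected Hermitian symmetric space. Such a space is a product of a flat space $\C^n$, a space of compact type, and irreducible bounded symmetric domains $\mathcal D_l$ carrying multiples of their Bergman metrics. Apply this to $g_1$.

If a flat or compact factor occurs, it contains a totally geodesic complex line or projective line through every point. So there is a non-constant holomorphic map $\gamma$ of a small disc into $\Omega$ such that $K_1(\gamma(s),\gamma(t))$ equals
$$f(s)\overline{f(t)}\,e^{cs\bar t}\qquad\text{or}\qquad f(s)\overline{f(t)}\,(1+s\bar t)^c,\qquad c>0.$$
Up to the factor $f$, the first kernel gives the Fock space. The second is non-negative definite only if $c$ is an integer, and then its space is finite dimensional. Neither space has a non-constant multiplier. But $(\kappa-z_i\bar w_i)K_1(z,w)$ is non-negative definite for large $\kappa$, so every coordinate of $\gamma$ is a multiplier. This is a contradiction.

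Thus only the factors $\mathcal D_l$ occur. The holonomy group is the product of their holonomy groups, each acting irreducibly on its own factor. Since $g_2$ is parallel, it too is a sum of positive multiples of the Bergman metrics. Hence, for suitable $\nu_{il}>0$, the functions $\log K_i(z,z)-\sum_l\nu_{il}\log B_{\mathcal D_l}(\varphi_l(z),\varphi_l(z))$ are pluriharmonic. Locally they are of the form $\log|f_i|^2$, and polarization completes the proof.
\end{proof}

\subsection{Several variables}

\begin{theorem}\label{several}
Let $m\geq2$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] $\R_k$ has order $k$ for some $k\geq2$.
\item[\rm(ii)] $\R_k$ has order $k$ for every $k$.
\item[\rm(iii)] The pair $(K_1,K_2)$ is symmetric.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{sym}, it suffices to derive the hypothesis of Lemma \ref{sym}(ii) from \eqref{par} for one $k\geq2$.

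We use the following observation. If a linear map on $\Po_j$ has $\ell^j$ as an eigenvector for every non-zero $\ell\in\Po_1$, then it is a scalar. Indeed, the eigenvalue is continuous on the connected set $\Po_1\setminus\{0\}$ and takes finitely many values, and the powers $\ell^j$ span $\Po_j$.

Let $C(X)=A_1^{(2)}(X)-A_0^{(2)}(X)$ be the Levi-Civita connection of $g_2$, extended to all polynomials as a derivation. Then $(C\otimes I+I\otimes C)\delta_j=\delta_jC$. Put $T_j^{(i)}=A_j^{(i)}-C$ and $T=A-C$, suppressing $X$. Equation \eqref{par} becomes
\begin{equation}\label{T}
\big(T^{(1)}_{k-j}\otimes I+I\otimes T_j^{(2)}\big)\delta_j=\delta_jT,\qquad0\leq j\leq k.
\end{equation}
Now $T_1^{(2)}=A_0^{(2)}$ is a scalar, and $\delta_1p=(-1)^{k-1}\sum_a\partial_ap\otimes\eta_a$. So the case $j=1$ gives
$$\big(T_{k-1}^{(1)}+A_0^{(2)}\big)D_Y=D_YT\qquad\text{for all }Y.$$
Hence $D_YT\ell^k=0$ whenever $\ell(Y)=0$. This means that $T\ell^k\in\C\ell^k$, so $T$ is a scalar.

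Since $\delta_j\ell^k$ is a non-zero multiple of $\ell^{k-j}\otimes\ell^j$, \eqref{T} now shows that $\ell^{k-j}$ is an eigenvector of $T_{k-j}^{(1)}$ and $\ell^j$ is an eigenvector of $T_j^{(2)}$. Therefore
$$A_j^{(i)}(X)=C(X)+\omega_j^{(i)}(X)I,\qquad0\leq j\leq k,$$
with scalars $\omega_j^{(i)}(X)$.

The derivation $[C(X),D_Y]-[C(Y),D_X]$ vanishes on $\Po_1$, because the connection has no torsion. So it vanishes identically. Lemma \ref{frenet}(ii) then reduces to
$$\big(\omega^{(i)}_{j-1}-\omega^{(i)}_j\big)(X)\,D_Y=\big(\omega^{(i)}_{j-1}-\omega^{(i)}_j\big)(Y)\,D_X\quad\text{on }\Po_j,\qquad1\leq j\leq k.$$
As $m\geq2$, we can take $X$ and $Y$ linearly independent, and we get $\omega_j^{(i)}=\omega_{j-1}^{(i)}$. Thus
$$A_j^{(i)}-A_0^{(i)}=C,\qquad0\leq j\leq k,\quad i=1,2.$$

The case $j=1$ says that $g_1$ and $g_2$ have the same connection. The case $j=2$ says that the Chern connection of the metric $K_2Q_2^{(2)}$, on the symmetric square of the cotangent bundle, is the Levi-Civita connection. So this metric is parallel. Write $g=g_2$ and let $R$ be its curvature tensor. The dual of the metric $K_2Q_2^{(2)}$ is a constant multiple of the tensor
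$$g_{a\bar c}\,g_{b\bar d}+g_{a\bar d}\,g_{b\bar c}-R_{a\bar cb\bar d}.$$
To see this, note that both objects are independent of coordinates and are unchanged when $K_2$ is multiplied by $f(z)\overline{f(w)}$. So it suffices to check the claim at the centre of Bochner coordinates \cite{Cal}. There we may assume that
$$\log K_2(z,z)=|z|^2-\tfrac14\sum R_{a\bar cb\bar d}\,z_az_b\bar z_c\bar z_d+O(|z|^5).$$
The matrix defining $Q_2^{(2)}(0)$ is then block diagonal, and $\partial_a\partial_b\db_c\db_dK_2(0,0)$ is the tensor displayed above. Since $g$ is parallel, we conclude that $R$ is parallel.
\end{proof}

\subsection{One variable}
Let $m=1$. For an admissible $K$, put
$$\tau_0=1,\qquad\tau_j=\det\big(\partial^a\db^bK\big)_{a,b=0}^{j-1},\qquad h_j=\tau_{j+1}/\tau_j,\qquad\rho_j=h_j/h_{j-1},$$
all evaluated at $(w,w)$. Then $Q_j=j!^2/h_j$, $\tau_2=K^2g$ and $\rho_1=g$. Sylvester's identity gives
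$$\rho_2=\partial\db\log\tau_2=2g+\partial\db\log g.$$

The next lemma lets us dispense with a bound on the order. Fix $k\geq1$, and let $P$ be an ordinary differential operator with holomorphic coefficients. Define $W_P:(\hl,K)^{\otimes(k+1)}\to\mathrm{Hol}(\Omega)$ by
$$W_P(f_0\otimes\cdots\otimes f_k)=\det\big(f_j,f_j',\ldots,f_j^{(k-1)},Pf_j\big)_{j=0}^k,$$
extended by continuity. Write $W=W_{\partial^k}$ for the Wronskian.

\begin{lemma}\label{order}
If $\ran W_P\subseteq\ran W$, then $P$ has order at most $k$.
\end{lemma}

\begin{proof}
Let $Z$ be the sum of the operators of multiplication by $z$ in the $k+1$ factors. Expanding the determinant gives
$$W_PZ=(k+1)z\,W_P+W_{[P,z]},\qquad WZ=(k+1)z\,W.$$
Give $\mathcal W=\ran W$ the quotient norm. It is a reproducing kernel Hilbert space, and multiplication by $z$ is bounded on it. No point of $\Omega$ is a common zero of $\mathcal W$, since $K$ is admissible. The first identity shows that $[P,z]$ satisfies the hypothesis whenever $P$ does.

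So if the lemma fails, it fails for some $P=p\,\partial^{k+1}+q\,\partial^k+\cdots$ with $p\not\equiv0$. For this operator, $W_P=(p\,\partial+q)W$. Thus $T=p\,\partial+q$ maps $\mathcal W$ into itself, and it is bounded by the closed graph theorem. The commutator $[T,M_z]=M_p$ commutes with $M_z$. By the Kleinecke--Shirokov theorem \cite{Kle}, a commutator of two bounded operators that commutes with one of them is quasinilpotent. But $\overline{p(w)}$ is an eigenvalue of $M_p^*$ for every $w$. Hence $p\equiv0$, a contradiction.
\end{proof}

\begin{theorem}\label{one}
Let $m=1$. Then
$$\mathbb L_k=\Big(k!^2\sum_{j=0}^k\frac1{h^{(1)}_{k-j}\,h^{(2)}_j}\Big)^{-1},$$
and $\R_k$ has order $k$ if and only if the $k+1$ functions $h^{(1)}_{k-j}h^{(2)}_j$ are constant multiples of one another. Moreover, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $\R_k$ has order $k$ for two consecutive values of $k\geq1$.
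\item[\rm(ii)] $\R_1$ and $\R_2$ are differential operators, of any order.
\item[\rm(iii)] $\R_k$ has order $k$ for every $k$.
\item[\rm(iv)] The pair $(K_1,K_2)$ is symmetric.
\end{itemize}
\end{theorem}

\begin{proof}
Since $\delta_j\xi^k=(-1)^{k-j}\binom kj\xi^{k-j}\eta^j$, the formula follows from \eqref{L}. Since $A_j=-\partial\log h_j$, condition \eqref{par} says that $\partial\log(h^{(1)}_{k-j}h^{(2)}_j)$ does not depend on $j$. The logarithms are real, so this is the stated proportionality. Equivalently,
\begin{equation}\label{toda}
\rho^{(1)}_{k+1-j}\big/\rho^{(2)}_j\ \text{ is constant for }1\leq j\leq k.
\end{equation}
By Lemma \ref{sym}, it remains to show that each of (i) and (ii) makes $g_1$ and $g_2$ proportional metrics of constant curvature.

If \eqref{toda} holds for $k$ and $k+1$, then any two neighbours in the list
$$\rho_1^{(1)},\ \rho_k^{(2)},\ \rho_2^{(1)},\ \rho_{k-1}^{(2)},\ \ldots,\ \rho_1^{(2)},\ \rho_{k+1}^{(1)}$$
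are proportional. In particular, $g_1$, $g_2$ and $2g_1+\partial\db\log g_1$ are proportional, as required.

Now assume (ii), and let $k\in\{1,2\}$. Write $\R_k=\sum_lP_{kl}\sigma_l$ with ordinary differential operators $P_{kl}$. Recall that $\R_k=\sigma_k$ on $\A_{k-1}$. Test this on the functions $(\zeta-z)^lq(z)K_1(z,w)K_2(\zeta,w)$, where $q$ is a polynomial and $l\geq k$, starting with the largest $l$. We find that $P_{kl}=0$ for $l>k$ and $P_{kk}=1$. Since $\R_1$ and $\R_2$ vanish on $\Sk_0$, there are differential operators $P_1,P_2$ such that
\begin{equation}\label{P}
(\partial_\zeta^kF)_{|\Delta}=P_k(F_{|\Delta}),\qquad F\in\Sk_0,\quad k=1,2.
\end{equation}
We will apply Lemma \ref{order} to the admissible kernel $K_1K_2$. Recall that $\sigma_0$ maps $\Sk_0$ unitarily onto $(\hl,K_1K_2)$. Define $V$ on $\M^{\otimes(k+1)}$ by
$$V(F_0\otimes\cdots\otimes F_k)=\det\big((\partial_\zeta^iF_j)_{|\Delta}\big)_{i,j=0}^k.$$
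Let $\Sigma$ be the projection on $\M^{\otimes(k+1)}$ that averages over all permutations of the $k+1$ copies of $(\hl,K_1)$, leaving the copies of $(\hl,K_2)$ in place. We claim that
\begin{equation}\label{V}
V=W\,\sigma_0^{\otimes(k+1)}\,\Sigma.
\end{equation}

By continuity, it is enough to take $F_j=f_j\otimes u_j$. The left side is then $f_0\cdots f_k$ times the Wronskian of $u_0,\ldots,u_k$. The right side is $W$ applied to $s(x_0,\ldots,x_k)\prod_ju_j(x_j)$, where $s$ is the symmetrization of $\prod_jf_j(x_j)$. Now $W$ is a differential operator of order $k(k+1)/2$ followed by restriction to the diagonal, and it sees only the antisymmetric part of a function. That part is here a constant multiple of $s\det(u_j(x_i))$, and the determinant vanishes to order $k(k+1)/2$ on the diagonal. So no derivative falls on $s$, and \eqref{V} follows. In particular, $\ran V\subseteq\ran W$.

For $k=1$, the restriction of $V$ to $\Sk_0^{\otimes2}$ is $W_{P_1}\sigma_0^{\otimes2}$. By Lemma \ref{order}, $P_1=\theta\partial+q$ with $\theta,q$ holomorphic. Put $u=\log(K_1K_2)(w,w)$ and $g=g_1+g_2$. Applying \eqref{P} to $K_1(\cdot,w)\otimes K_2(\cdot,w)\in\Sk_0$ gives
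$$\partial\log K_2=\theta\,\partial u+q.$$
Hence $g_2=\theta g$. Being real and holomorphic, $\theta$ is a constant, and $0<\theta<1$.

For $k=2$, the restriction of $V$ to $\Sk_0^{\otimes3}$ is therefore $\theta\,W_{P_2}\sigma_0^{\otimes3}$. So $P_2=a\,\partial^2+\cdots$ has order at most two. Applying \eqref{P} to the same vector gives
$$(\theta-a)\,\partial^2u=(a-\theta^2)(\partial u)^2+b\,\partial u+c$$
with $a,b,c$ holomorphic. Apply $\db$, divide by $g$, and apply $\db$ again. The result is
$$(\theta-a)\,\partial\db\log g=2(a-\theta^2)\,g.$$
As $\theta\neq\theta^2$, the function $\theta-a$ has no zeros. Thus $g^{-1}\partial\db\log g$ is real and holomorphic, hence constant.
\end{proof}

In contrast with Theorem \ref{several}, one value of $k\geq2$ is not enough when $m=1$. For $k=2$, condition \eqref{toda} is a Toda system. We solve it with highest weight vectors, following the method of Leznov and Saveliev \cite{LS}.

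\begin{example}
Consider the Kac--Moody algebra with Cartan matrix $\left(\begin{smallmatrix}2&-4\\-4&2\end{smallmatrix}\right)$ and generators $\mathsf e_j,\mathsf f_j,\mathsf h_j$, $j=1,2$. Let $y_i$ be a highest weight vector of the irreducible module with $\mathsf h_jy_i=\delta_{ij}y_i$. By \cite[Theorem 11.7]{Kac}, these two modules carry inner products with $\mathsf e_j^*=\mathsf f_j$. Normalize $\|y_i\|=1$, put $N=\mathsf f_1+\sqrt{3/2}\,\mathsf f_2$, and set
$$K_i(z,w)=\langle e^{zN}y_i,e^{wN}y_i\rangle=\sum_{n\geq0}\frac{\|N^ny_i\|^2}{n!^2}(z\bar w)^n.$$

We first check admissibility. On the span of the vectors $\mathsf f_{j_1}\cdots\mathsf f_{j_n}y_i$, the eigenvalues of $H=[N^*,N]=\mathsf h_1+\frac32\mathsf h_2$ lie in $[n+1,4n+2]$. Also,
$$\|Nx\|^2=\|N^*x\|^2+\langle Hx,x\rangle.$$
By induction, the squared norm of $N$ on this span is $O(n^2)$. So the series converges on a small disc. Let $r_n=\|N^ny_i\|^2/\|N^{n-1}y_i\|^2$. By the Cauchy--Schwarz inequality, $\|N^*N^ny_i\|^2\geq r_n\|N^ny_i\|^2$. Hence $r_1\geq1$ and $r_{n+1}\geq r_n+n+1$, so $r_n\geq n^2/2$. Thus multiplication by $z$ is bounded, and both kernels are admissible.

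Next, $\tau_2^{(1)}=\|e^{wN}y\|^2$ for $y=(y_1\otimes\mathsf f_1y_1-\mathsf f_1y_1\otimes y_1)/\sqrt2$. This unit vector is killed by $\mathsf e_1$ and $\mathsf e_2$, and satisfies $\mathsf h_1y=0$, $\mathsf h_2y=4y$. By the commutation relations, these properties determine all the norms $\|N^ny\|$. The vector $y_2^{\otimes4}$ has the same properties. Hence $\tau_2^{(1)}=K_2^4$, and in the same way $\tau_2^{(2)}=\frac32K_1^4$.

It follows that $\rho_2^{(1)}=4g_2$ and $\rho_2^{(2)}=4g_1$. So \eqref{toda} holds for $k=2$, and Theorem \ref{one} gives $\K_2=\frac14(K_1K_2)^3$. On the other hand, $g_2/g_1=\frac32(K_1/K_2)^6$ is not constant, since $K_1=1+z\bar w+\cdots$ and $K_2=1+\frac32z\bar w+\cdots$. The pair is therefore not symmetric.
\end{example}

\section{Generalized Bergman kernels}

Let $\K$ be a matrix valued kernel with $\K(w,w)$ invertible for all $w$, and with bounded coordinate multiplications. Let $\mathfrak m_w\subset\C[z]$ be the maximal ideal at $w$. The kernel $\K$ is a \emph{generalized Bergman kernel} \cite{CS} precisely when, for every $w\in\Omega$,
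\begin{equation}\label{gleason}
\{f\in(\hl,\K):f(w)=0\}=\mathfrak m_w\cdot(\hl,\K),
\end{equation}
with no closure taken on the right. The adjoint of the multiplication tuple then lies in the Cowen--Douglas class.

\begin{theorem}\label{gbk}
Let $K_1,K_2$ be generalized Bergman kernels. If $m=1$, or if $\R_k$ has order $k$, then $\K_k$ is a generalized Bergman kernel. In particular, for every $m$, if $K^\alpha$ and $K^\beta$ are generalized Bergman kernels, then so is $\K^{(\alpha,\beta)}$.
\end{theorem}

\begin{proof}
Let $\mathfrak m\subset\C[z,\zeta]$ be the maximal ideal at $(w,w)$, and let $v=K_1(\cdot,w)\otimes K_2(\cdot,w)$. By \cite[Theorem 2.6]{Sal}, $K_1\otimes K_2$ is a generalized Bergman kernel, so $\M=\C v+\mathfrak m\M$. By iteration, every $F\in\M$ is congruent modulo $\mathfrak m^{k+1}\M$ to $qv$ for some polynomial $q$ of degree at most $k$.

Let $f=\sigma_kF$ with $F\in\A_{k-1}$, and suppose that $f(w)=0$. The Taylor polynomial of degree $k$ of $F$ at $(w,w)$ is then zero. Hence $q=0$ and $F\in\mathfrak m^{k+1}\M$.

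If $m=1$, we can write $F=(z-w)F_1+(\zeta-z)^{k+1}F_2$ with $F_1,F_2\in\M$. Then $\sigma_jF=(z-w)\sigma_jF_1$ for $j\leq k$. So $F_1\in\A_{k-1}$ and $f=(z-w)\R_kF_1$, which proves \eqref{gleason}.

For general $m$, let $D:\M\to(\hl,\K_k)$ be a differential operator of order at most $j$ followed by restriction to $\Delta$. For $p\in\mathfrak m$, the map $F\mapsto D(pF)-(p\circ\iota)DF$ is an operator of the same kind and of order at most $j-1$. By induction on $j$, $D$ maps $\mathfrak m^{j+1}\M$ into $\mathfrak m_w\cdot(\hl,\K_k)$. Taking $D=\R_k$ proves \eqref{gleason}. The last assertion follows from Theorem \ref{first}.
\end{proof}

Some hypothesis is needed when $m\geq2$, even for $k=1$.

\begin{example}
Let $m=2$, and write $|\cdot|$ for the $\ell^1$ norm on $\mathbb Z^2$. For $L=10,10^2,10^3,\ldots$, put $p=(L,2L)$ and $p'=(2L,L)$, and consider the subsets
$$T_L=\{n:|n-p|<L,\ n_2\geq2L\},\qquad T'_L=\{n:|n-p'|<L,\ n_1\geq2L\}$$
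of $\mathbb Z_+^2$. They are pairwise disjoint. Define $\mu_n=4^{L-|n-p|}$ on $T_L$, $\mu_n=4^{L-|n-p'|}$ on $T_L'$, and $\mu_n=1$ elsewhere. Let $K_1=\sum z^n\bar w^n$ and $K_2=\sum\mu_nz^n\bar w^n$.

We have $\mu_n\leq4\mu_{n+\varepsilon_i}$ for $i=1,2$, so the coordinate multiplications are bounded. For each $n\neq0$ we have $\mu_n\leq4\mu_{n-\varepsilon_i}$ for some $i$, so \eqref{gleason} holds for $K_2$ at $0$. Now \eqref{gleason} at $w$ amounts to the surjectivity of $(f_1,f_2,c)\mapsto\sum(z_i-w_i)f_i+c$, which is an open condition on $w$. Thus $K_1$ and $K_2$ are generalized Bergman kernels on a small ball $\Omega$ about $0$.

Suppose that \eqref{gleason} holds for $\K_1$ at $0$. Put $N=(2L,2L)$ and
$$F=z^{N-p}\zeta^p-z^{N-p'}\zeta^{p'}\in\A_0,\qquad\|F\|^2=2\cdot4^{-L}.$$
By the open mapping theorem, $\sigma_1F=z_1\sigma_1F_1+z_2\sigma_1F_2$ with $F_i\in\A_0$ and $\|F_i\|=O(2^{-L})$. Let $c_n^{(i)}$ be the coefficient of $z^{N-\varepsilon_i-n}\zeta^n$ in $F_i$. Then $\sum_nc_n^{(i)}=0$, since $F_i\in\A_0$. Comparing the coefficients of $z^{N-\varepsilon_1}$ in the first component gives
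$$-L=\sum_{n\leq N-\varepsilon_1}(n_1-L)\,c_n^{(1)}+\sum_{n\leq N-\varepsilon_2}(n_1-2L)\,c_n^{(2)}.$$
The first range misses $T_L'$ and meets $T_L$ only where $n_2=2L$. The second misses $T_L$ and meets $T_L'$ only where $n_1=2L$. At all other points of these ranges, $\mu_n\leq4^{L/10}$. Hence the sums $\sum(n_1-L)^2\mu_n$ and $\sum(n_1-2L)^2\mu_n$, over the respective ranges, are $O(4^L)$. Since $\sum_n|c_n^{(i)}|^2/\mu_n\leq\|F_i\|^2$, the Cauchy--Schwarz inequality gives $L=O(1)$. This is absurd, so $\K_1$ is not a generalized Bergman kernel.
\end{example}

\begin{thebibliography}{99}

\bibitem{AT} W.~N. Anderson and G.~E. Trapp, \emph{Shorted operators. II}, SIAM J. Appl. Math. \textbf{28} (1975), 60--71.

\bibitem{Aro} N.~Aronszajn, \emph{Theory of reproducing kernels}, Trans. Amer. Math. Soc. \textbf{68} (1950), 337--404.

\bibitem{Cal} E.~Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. \textbf{58} (1953), 1--23.

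\bibitem{CD} M.~J. Cowen and R.~G. Douglas, \emph{Complex geometry and operator theory}, Acta Math. \textbf{141} (1978), 187--261.

\bibitem{CS} R.~E. Curto and N.~Salinas, \emph{Generalized Bergman kernels and the Cowen--Douglas theory}, Amer. J. Math. \textbf{106} (1984), 447--488.

\bibitem{Deb} P.~Deb, \emph{On unitary invariants of quotient Hilbert modules along smooth complex analytic sets}, arXiv:1708.06964.

\bibitem{DMV} R.~G. Douglas, G.~Misra, and C.~Varughese, \emph{On quotient modules---the case of arbitrary multiplicity}, J. Funct. Anal. \textbf{174} (2000), 364--398.

\bibitem{FR} S.~H. Ferguson and R.~Rochberg, \emph{Higher order Hilbert--Schmidt Hankel forms and tensors of analytic kernels}, Math. Scand. \textbf{96} (2005), 117--146.

\bibitem{GM} S.~Ghara and G.~Misra, \emph{Decomposition of the tensor product of two Hilbert modules}, arXiv:1906.03687.

\bibitem{GM2} S.~Ghara and G.~Misra, \emph{The relationship of the Gaussian curvature with the curvature of a Cowen--Douglas operator}, arXiv:2202.02402.

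\bibitem{Hel} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem{Kac} V.~G. Kac, \emph{Infinite dimensional Lie algebras}, third ed., Cambridge University Press, 1990.

\bibitem{Kle} D.~C. Kleinecke, \emph{On operator commutators}, Proc. Amer. Math. Soc. \textbf{8} (1957), 535--536.

\bibitem{LL} R.~G. Laha and E.~Lukacs, \emph{On a problem connected with quadratic regression}, Biometrika \textbf{47} (1960), 335--343.

\bibitem{LS} A.~N. Leznov and M.~V. Saveliev, \emph{Group-theoretical methods for integration of nonlinear dynamical systems}, Birkh\"auser, 1992.

\bibitem{PZ} L.~Peng and G.~Zhang, \emph{Tensor products of holomorphic representations and bilinear differential operators}, J. Funct. Anal. \textbf{210} (2004), 171--192.

\bibitem{Ros} H.~Rosengren, \emph{Multilinear Hankel forms of higher order and orthogonal polynomials}, Math. Scand. \textbf{82} (1998), 53--88.

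\bibitem{Sal} N.~Salinas, \emph{Products of kernel functions and module tensor products}, Topics in operator theory, Oper. Theory Adv. Appl. \textbf{32}, Birkh\"auser, 1988, 219--241.

\end{thebibliography}
\end{document}
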